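\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{\mathsf T}}

\title{The continuum limit of in-in correlators\\ on a two-dimensional causal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interacting scalar fields can be quantised on any finite causal set, and their in-in correlators have a diagrammatic expansion. We determine the limit of these correlators on $N$-element sprinklings of the flat two-dimensional causal diamond, in the massless Sorkin--Johnston vacuum. Every diagram without tadpoles converges to its continuum value, with vanishing fluctuations. Each tadpole diverges as $(2\pi)^{-1}\log N$, twice the rate suggested by the discreteness length. For the sine-Gordon interaction $\lambda:\!\cos\beta\phi\!:$ we go beyond perturbation theory. At every value of $\lambda$, the exact correlators converge to those of the continuum when $\beta^2<2\pi$. This threshold is sharp. At $\beta^2=2\pi$ the limit acquires an explicit decoherence factor, and for $2\pi<\beta^2<4\pi$ it degenerates, although the continuum model is finite there.
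\end{abstract}

\section{Introduction}

Causal set theory replaces spacetime by a locally finite partial order \cite{BLMS,Surya}. A Lorentzian manifold is regarded as an approximation to the orders obtained by sampling points from it at random, or ``sprinkling''. A theory of matter on causal sets therefore faces a basic test: on a dense sprinkling it should reproduce quantum field theory on the manifold. We carry out this test for interacting scalar fields in two dimensions.

\paragraph{In-in formalism} The free field on a causal set and its Sorkin--Johnston (SJ) vacuum were constructed in \cite{Johnston,Sorkin}, and interactions were studied in \cite{Johnston,Sorkin,DFRW,Jubb}. Albertini, Dowker, Nasiri and Zalel \cite{ADNZ} derived the diagrammatic expansion of in-in correlators for polynomial interactions. Zalel has since obtained a reduction formula and Schwinger--Dyson equations \cite{Zalel}, and Hawkins, Rejzner and Zalel have shown that the operator, path integral and algebraic formulations agree order by order \cite{HRZ}. These results concern a fixed finite causal set.

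\paragraph{Continuum limit} The authors of \cite{ADNZ} ask whether the mean of a diagram over sprinklings has a finite limit at large density, and how the diagram fluctuates. They note that in a two-dimensional diamond the mean converges when all edges are retarded propagators, and they leave open the case of Feynman propagators. The difficulty is that the Feynman propagator involves the absolute value of a random matrix, so each entry depends on the whole sprinkling. Its agreement with the continuum has been examined numerically \cite{Johnston,ABDRSY,MS}, as has the underlying spectrum \cite{JY}. We know of no earlier proof of convergence, even for the free theory.

\paragraph{The sine-Gordon model} Convergence of diagrams says nothing about a fixed non-zero coupling. To address this we use the sine-Gordon model, whose continuum perturbation series converges after Wick ordering for $\beta^2<4\pi$, in both Euclidean \cite{Frohlich} and Lorentzian \cite{BR,BFR} signature. We find that the causal set reproduces the model in exactly half of this range.

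\paragraph{Main results} Our setting is the massless SJ vacuum on an $N$-element sprinkling of a flat two-dimensional diamond, with interactions and observables kept away from the boundary.
\begin{itemize}
\item \textit{The vacuum at large density} (Theorem \ref{thm:vac}). The SJ two-point function converges to its continuum counterpart. We determine it up to a bounded error at all separations, and up to $o(1)$ at coincident points.
\item \textit{The limit of every diagram} (Theorem \ref{thm:diag}). A diagram with $t$ tadpoles is asymptotic to $(\log N/2\pi)^t$ times a continuum diagram. Wick-ordered polynomial theories therefore have the correct limit at every order. This answers the questions of \cite{ADNZ} in the present setting.
\item \textit{A non-perturbative limit with a sharp threshold} (Theorem \ref{thm:sg}). At arbitrary coupling, the sine-Gordon generating functional converges to the continuum one for $\beta^2<2\pi$. It converges to a different functional at $\beta^2=2\pi$ and degenerates for $2\pi<\beta^2<4\pi$.
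\end{itemize}

\paragraph{Outline} Section \ref{sec:bg} fixes the setting. Section \ref{sec:vac} describes the vacuum, Section \ref{sec:diag} treats the diagrams, and Section \ref{sec:gf} treats the sine-Gordon model. Section \ref{sec:concl} lists open problems. The longer derivations are in Appendices \ref{app:vac} and \ref{app:sg}.

\section{Background}\label{sec:bg}

\subsection{Sprinkled causal sets}

Let $D=[0,1]^2$ be the diamond of unit volume in null coordinates $p=(u,v)$, so that $p\prec p'$ when $u<u'$ and $v<v'$. Let $X_1,X_2,\dots$ be independent uniform points of $D$. Our causal set is $\{1,\dots,N\}$, with $x\prec y$ when $X_x\prec X_y$. Elements are thus numbered in order of sampling, and are exchangeable. A Poisson sprinkling is obtained by making $N$ a Poisson variable, so our limits also hold as its density tends to infinity.

Let $r_1(x)$ and $r_2(x)$ be the ranks of the $u$ and $v$ coordinates of $X_x$ among the $N$ points. They are independent uniform permutations. Put $l_a(x,y)=|r_a(x)-r_a(y)|$ for $a=1,2$. We fix $0<\eta<\frac14$ and define the interior region and its elements by
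\[
K=[2\eta,1-2\eta]^2,\qquad I=\{x: X_x\in K\}.
\]
The symbols $\EE$ and $L^p$, with $1\le p<\infty$, refer to the sprinkling, and $\langle\cdot\rangle$ is the quantum expectation value. Constants $C,c>0$ may change from line to line. They never depend on the sprinkling or on $N$, which is taken to be large.

\subsection{Free quantum field theory}

The massless retarded propagator is $\Delta^R_{xy}=-\frac12$ for $y\prec x$, and zero otherwise \cite{Johnston}. With $\Delta^A=(\Delta^R)^\tr$ and $\Delta=\Delta^R-\Delta^A$, the fields obey $[\phi_x,\phi_y]=i\Delta_{xy}$. The SJ vacuum is the centred Gaussian state whose Wightman function $W$ is the positive part of $i\Delta$. In terms of the matrix absolute value,
\begin{equation}\label{eq:H}
H=\tfrac12|i\Delta|,\qquad W=H+\tfrac i2\Delta,\qquad \Delta^F=H+\tfrac i2(\Delta^R+\Delta^A).
\end{equation}
The matrix $H$ is real and positive semidefinite, and $\langle e^{if\cdot\phi}\rangle=e^{-f\cdot Hf/2}$.

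A subscript $c$ denotes the continuum counterpart. Thus $\Delta^R_c(p,p')=-\frac12$ for $p'\prec p$, and \eqref{eq:H} defines Hilbert--Schmidt kernels $H_c,W_c,\Delta^F_c$ on $L^2(D)$. This is the continuum SJ state studied in \cite{ABDRSY}.

\subsection{Interacting fields}

Given real local potentials $V_x$ and a source $J$, define
\begin{equation}\label{eq:Z}
U_J=\mathsf C\Big[\prod_xe^{-i(V_x(\phi_x)+J_x\phi_x)}\Big],\qquad \calZ[J,\bar J]=\langle U_{\bar J}^\dagger U_J\rangle,
\end{equation}
where $\mathsf C$ places later factors to the left. This is the in-in generating functional of \cite{ADNZ}. Its derivatives at zero source are, up to powers of $i$, the correlators $\langle\overline{\mathsf C}[\phi^H\cdots\phi^H]\,\mathsf C[\phi^H\cdots\phi^H]\rangle$ of the Heisenberg fields, with $\overline{\mathsf C}$ the opposite ordering.

For polynomial $V_x$, the main result of \cite{ADNZ} expresses each order of a causally ordered correlator of local operators as a finite sum of diagrams. Each edge carries $\Delta^R$ or $\Delta^F$, and each internal vertex is summed over the causal set. The diagrams and their numerical coefficients are those of the continuum expansion \cite{DFMC}.

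\section{The vacuum at large density}\label{sec:vac}

Loop diagrams contain powers of $H_{xy}$ and the diagonal entries $H_{xx}$, so convergence of smeared two-point functions would not be enough. The following theorem is proved in Appendix \ref{app:vac}.

\begin{theorem}\label{thm:vac}
\leavevmode
\begin{itemize}
\item[(i)] For every $A>0$ there are a constant $C$ and an event $\calE$ of probability at least $1-N^{-A}$ on which
\begin{equation}\label{eq:log}
\Big|H_{xy}-\frac1{4\pi}\sum_{a=1,2}\log\frac N{1+l_a(x,y)}\Big|\le C\qquad\text{for all }x,y\in I.
\end{equation}
\item[(ii)] On the event $X_1,X_2\in K$, we have $H_{12}\to H_c(X_1,X_2)$ in every $L^p$.
\item[(iii)] On the event $X_1\in K$, we have $H_{11}-\frac1{2\pi}\log N\to h(X_1)$ in every $L^p$. Here
\begin{equation}\label{eq:h}
h=\frac1{4\pi}\lim_{\Lambda\to\infty}\big(b_\Lambda-2\log2\Lambda\big),\qquad b_\Lambda=\sum_l4\mu_l\arctan(4\Lambda\mu_l)\,|\psi_l|^2,
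\end{equation}
where $\mu_l$ and $\psi_l$ are the non-zero eigenvalues and orthonormal eigenfunctions of $i\Delta_c$. The limit exists in $L^\infty(K)$.
\end{itemize}
\end{theorem}

The continuum singularity is $-\frac1{4\pi}\log|(u-u')(v-v')|$. Cutting it off at the discreteness length $N^{-1/2}$ would give $H_{xx}\sim\frac1{4\pi}\log N$. The true value is twice this because, as \eqref{eq:log} shows, the vacuum resolves each null coordinate separately down to the spacing $1/N$.

\section{In-in correlators}\label{sec:diag}

Let $G$ be a diagram with $k$ external and $n$ internal vertices. A \emph{tadpole} is a Feynman edge joining a vertex to itself. We place the external vertices at the elements $1,\dots,k$ and give each internal vertex the volume $1/N$. For a bounded coupling profile $g$ supported in $K$, the value of the diagram is, up to its numerical coefficient,
\begin{equation}\label{eq:G}
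G_N=N^{-n}\sum_{z_1,\dots,z_n}\ \prod_{i=1}^ng(X_{z_i})\prod_{\text{edges }(x,y)}\Delta^{R\text{ or }F}_{xy}.
\end{equation}
Let $G_c(X_1,\dots,X_k)$ be the corresponding continuum integral with the tadpoles deleted.

\begin{theorem}\label{thm:diag}
If $G$ has $t\ge0$ tadpoles then, on the event $X_1,\dots,X_k\in K$,
\[
\Big(\frac{2\pi}{\log N}\Big)^tG_N\longrightarrow G_c(X_1,\dots,X_k)\qquad\text{in every }L^p.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:vac}, each edge factor between elements of $I$ is $O(\log N)$ in every $L^p$. Only $O(N^{n-1})$ terms of \eqref{eq:G} place two vertices at the same element, so these are negligible by H\"older's inequality.

Consider a term with distinct vertices. A retarded edge equals its continuum value. A Feynman edge between different vertices converges in every $L^p$ by Theorem \ref{thm:vac}(ii). A tadpole multiplied by $2\pi/\log N$ tends to $1$ in every $L^p$ by Theorem \ref{thm:vac}(iii). The product therefore converges in every $L^p$, and Lemma \ref{lem:avg} turns the sum into the integral.
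\end{proof}

A diagram without tadpoles thus has the continuum mean in the limit, and all moments of its fluctuation tend to zero. A diagram with tadpoles diverges unless $G_c$ vanishes. The divergence is removed by Wick ordering, defined by ${:}e^{i\beta\phi_x}{:}=e^{\beta^2H_{xx}/2}e^{i\beta\phi_x}$ and its Taylor coefficients in $\beta$. This prescription uses only the causal order.

\begin{corollary}
Let $V_x=N^{-1}\lambda g(X_x)\,{:}\mathcal P(\phi_x){:}$ for a real polynomial $\mathcal P$, and let $\mathcal O_1,\dots,\mathcal O_k$ be Wick polynomials. On the event $X_1,\dots,X_k\in K$, each order in $\lambda$ of $\langle\mathsf C[\mathcal O^H_1(1)\cdots\mathcal O^H_k(k)]\rangle$ converges in every $L^p$ to the same order of the Wick-ordered continuum correlator at $X_1,\dots,X_k$.
\end{corollary}

\begin{proof}
Wick ordering cancels exactly the contractions of a vertex with itself. Both sides are then the same finite sum of diagrams with $t=0$.
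\end{proof}

\section{Generating functionals}\label{sec:gf}

\subsection{An exact formula}

For a cosine potential, \eqref{eq:Z} can be evaluated as a sum over integer charges. The formula is an operator version of the Fourier representation of the decoherence functional \cite{Sorkin,HRZ}, in which $2\sigma$ is the difference of the two histories. We write $\calB_m$ for the Bessel functions of the first kind.

\begin{lemma}
On any finite causal set and in any state, the potential $V_x=\epsilon_x\cos\beta\phi_x$ gives
\begin{equation}\label{eq:exact}
\calZ[J,\bar J]=\sum_{n\in\mathbb Z^N}\langle e^{if\cdot\phi}\rangle\,e^{i(J+\bar J)\cdot\sigma}\prod_x\calB_{n_x}(-2\epsilon_x\sin\beta\sigma_x),
\end{equation}
where $f=\bar J-J+\beta n$ and $\sigma=\frac12\Delta^Af$.
\end{lemma}

\begin{proof}
Label the elements compatibly with $\prec$, and multiply out $U^\dagger_{\bar J}U_J$ from the middle, in order of decreasing label. On reaching $x$ we have a sum of operators $e^{if'\cdot\phi}$, where $f'$ is the restriction of $f$ to the labels above $x$. Since $(\Delta f')_x=-2\sigma_x$, the commutation relations give
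\[
e^{ia\phi_x}e^{if'\cdot\phi}e^{ib\phi_x}=e^{i(a-b)\sigma_x}e^{if'\cdot\phi+i(a+b)\phi_x}.
\]
Let $F,G$ be absolutely convergent sums of exponentials. Then $F(\phi_x)e^{if'\cdot\phi}G(\phi_x)$ is obtained by expanding $F(\xi+\sigma_x)G(\xi-\sigma_x)$ in the functions $e^{ia\xi}$ and replacing each by $e^{if'\cdot\phi+ia\phi_x}$. For the two factors at $x$ in \eqref{eq:Z}, this product is
\[
e^{i(\bar J_x-J_x)\xi}\,e^{i(J_x+\bar J_x)\sigma_x}\,e^{-2i\epsilon_x\sin\beta\sigma_x\sin\beta\xi}.
\]
Now apply $e^{iw\sin\theta}=\sum_m\calB_m(w)e^{im\theta}$ and continue to the next label.
\end{proof}

\subsection{The continuum model}

Let $g,j,\bar j$ be real continuous functions supported in $K$, and put $s=\bar j-j$. For charges $q_i=\pm1$ at points $p_1,\dots,p_k$, define
\begin{align}
\sigma(p)&=-\frac14\Big(\int_{p'\succ p}s(p')\,dp'+\beta\sum_{i:\,p_i\succ p}q_i\Big),\notag\\
\Phi&=\prod_{i=1}^k\big[-\lambda q_ig(p_i)\sin\beta\sigma(p_i)\big]\exp\Big(i\int(j+\bar j)\sigma-\frac12\int sH_cs\Big)\notag\\
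&\qquad\times\exp\Big(-\beta\sum_iq_i(H_cs)(p_i)-\beta^2\sum_{i<l}q_iq_lH_c(p_i,p_l)\Big),\notag\\
\calZ_c[j,\bar j]&=\sum_{k\ge0}\frac1{k!}\sum_{q\in\{\pm1\}^k}\int_{K^k}\Phi\,dp_1\cdots dp_k.\label{eq:Zc}
\end{align}
This is the usual in-in series for the interaction $\lambda g\,{:}\cos\beta\phi{:}$. Indeed, the term $k=0$ is the free functional. Inserting ${:}e^{iq\beta\phi(p)}{:}$ on one branch or the other shifts $\bar j$ by $q\beta\delta_p$ or $j$ by $-q\beta\delta_p$, with the self-contraction omitted. Both choices shift $s$ in the same way, and their remaining factors $\pm\frac i2\lambda g(p)e^{\pm iq\beta\sigma(p)}$ add up to the square bracket in $\Phi$.

For $\beta^2<4\pi$ the series converges absolutely for all $\lambda$ and is analytic in the sources. This is the analogue of the result of \cite{BR} for the SJ state, and it follows from \eqref{eq:contbound} below.

\subsection{The limit at finite coupling}

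Let $\calZ_N[j,\bar j]$ be the functional \eqref{eq:Z} in the SJ vacuum, with $\lambda$ real and
\begin{equation}\label{eq:model}
V_x=\frac{\lambda g(X_x)}N\,{:}\cos\beta\phi_x{:}\,,\qquad J_x=\frac{j(X_x)}N,\qquad\bar J_x=\frac{\bar j(X_x)}N.
\end{equation}
It generates the correlators of the smeared fields $\phi^H(j)=N^{-1}\sum_xj(X_x)\phi^H_x$. The next theorem is proved in Appendix \ref{app:sg}.

\begin{theorem}\label{thm:sg}
\leavevmode
\begin{itemize}
\item[(i)] Let $0<\beta^2<2\pi$. For every $\lambda$, we have $\calZ_N[j,\bar j]\to\calZ_c[j,\bar j]$ in every $L^p$. Every correlator
\[
\big\langle\overline{\mathsf C}[\phi^H(\bar j_1)\cdots\phi^H(\bar j_l)]\ \mathsf C[\phi^H(j_1)\cdots\phi^H(j_m)]\big\rangle
\]
converges in probability to the corresponding correlator generated by $\calZ_c$.
\item[(ii)] Let $\beta^2=2\pi$. The same holds with $\calZ_c$ replaced by the functional $\calZ_*$ obtained by substituting $\Phi e^{-\Gamma}$ for $\Phi$ in \eqref{eq:Zc}, where
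\begin{equation}\label{eq:Gamma}
\Gamma=\lambda^2\int_Kg(p)^2e^{2\pi h(p)}\sin^2\beta\sigma(p)\,dp.
\end{equation}
If $g(\bar j-j)\not\equiv0$, then $\calZ_*$ and $\calZ_c$ differ at order $\lambda^2$.
\item[(iii)] Let $2\pi<\beta^2<4\pi$. If $\lambda\ne0$ and $g(\bar j-j)\not\equiv0$, then $\calZ_N[j,\bar j]\to0$ in every $L^p$.
\end{itemize}
\end{theorem}

Part (iii) applies to arbitrarily weak sources, whereas $\calZ_N[0,0]=1$. In that range, therefore, no functional continuous in the sources can be the limit.

The threshold has a simple origin. By Theorem \ref{thm:vac}, the bare coupling $\epsilon_x$ is of order $N^{\beta^2/4\pi-1}$. Each uncharged element contributes $\calB_0\approx\exp(-\epsilon_x^2\sin^2\beta\sigma_x)$ to \eqref{eq:exact}, and together these give an exponent of order $N^{\beta^2/2\pi-1}$. Their product suppresses pairs of histories that differ, so it acts as a decoherence factor.

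\section{Conclusion}\label{sec:concl}

\paragraph{Summary} On sprinklings of the two-dimensional diamond, the expansion of \cite{ADNZ} converges to the continuum expansion at every order once the interaction is Wick ordered. For the sine-Gordon model with $\beta^2<2\pi$, the exact correlators converge at every coupling. For $2\pi\le\beta^2<4\pi$, an effect of discreteness survives at infinite density.

\paragraph{Future directions} Our proofs use the splitting of $\Delta$ into two null directions and the independence of the two rank permutations. They do not cover massive vacua, curved backgrounds or higher dimensions, and for polynomial interactions they work only order by order. It would also be interesting to know whether the spectral truncation used for entanglement entropy \cite{SY} restores the range $\beta^2<4\pi$.

\appendix
\section{Derivation of the vacuum asymptotics}\label{app:vac}

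We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_1$ for the $\ell^1$ norm, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\subsection{Sampling}

\begin{lemma}\label{lem:avg}
Let $\Phi_N$ be a function of the sprinkling and of $k+n$ distinct elements which does not depend on how the elements are numbered. If $\Phi_N(1,\dots,k+n)\to\Phi(X_1,\dots,X_{k+n})$ in $L^p$, then
\[
N^{-n}\sum_{\text{distinct }z_i>k}\Phi_N(1,\dots,k,z_1,\dots,z_n)\to\int_{D^n}\Phi(X_1,\dots,X_k,\cdot)\quad\text{in }L^p.
\]
\end{lemma}

\begin{proof}
By exchangeability and Minkowski's inequality, we may replace $\Phi_N$ by $\Phi$, and then $\Phi$ by a bounded approximation. For bounded $\Phi$, condition on $X_1,\dots,X_k$. The mean then tends to the integral, and the variance is $O(1/N)$ because disjoint tuples are independent.
\end{proof}

For a kernel $\mathsf k$ on $D$, let $[\mathsf k]$ be the matrix with off-diagonal entries $\mathsf k(X_x,X_y)/N$ and zero diagonal. The next lemma uses the finite-rank approximation of Koltchinskii and Gin\'e \cite{KG}.

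\begin{lemma}\label{lem:samp}
Let $\mathsf k$ be a bounded Hermitian kernel and $F$ a real Lipschitz function with $F(0)=0$, applied by spectral calculus. Then $\EE\|F([\mathsf k])-[F(\mathsf k)]\|_{HS}^2\to0$.
\end{lemma}

\begin{proof}
For Hermitian matrices $M,M'$ with eigenpairs $(a_i,w_i)$ and $(a'_l,w'_l)$,
\[
\|F(M)-F(M')\|_{HS}^2=\sum_{i,l}|F(a_i)-F(a'_l)|^2|w_i^\dagger w'_l|^2\le C\|M-M'\|_{HS}^2.
\]
Also $\EE\|[\mathsf k']\|_{HS}^2\le\|\mathsf k'\|_{HS}^2$ for every kernel $\mathsf k'$. We may therefore truncate the spectral expansion of $\mathsf k$ to finitely many eigenpairs $(\mu_l,\psi_l)$. The $\psi_l$ are bounded because $\mathsf k$ is.

Let $\hat\psi_l$ be the vector with entries $N^{-1/2}\psi_l(X_x)$. Up to Hilbert--Schmidt errors $O(N^{-1/2})$, we have $[\mathsf k]=\sum\mu_l\hat\psi_l\hat\psi_l^\dagger$ and $[F(\mathsf k)]=\sum F(\mu_l)\hat\psi_l\hat\psi_l^\dagger$. By the law of large numbers, the $\hat\psi_l$ are almost surely within $o(1)$ of an orthonormal family. For such a family, $F$ maps the first sum exactly to the second. Bounded convergence completes the proof.
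\end{proof}

\subsection{The two null directions}

Define $(S_a)_{xy}=\operatorname{sgn}(r_a(x)-r_a(y))$ and $S=S_1+S_2$, so that $\Delta=-S/4$. For $\tau>0$ put
\[
T(\tau)=S(S+\tau)^{-1},\qquad T_a(\tau)=S_a(S_a+\tau)^{-1}.
\]
Antisymmetry gives $\|(S+\tau)^{-1}\|\le1/\tau$, $\|T\|\le1$ and $T^\tr T=\frac12(T+T^\tr)$, and likewise for $S_a$ and $T_a$. The identity $|t|=\frac2\pi\int_0^\infty t^2(t^2+\tau^2)^{-1}d\tau$ yields
\begin{equation}\label{eq:int}
4\pi H=\int_0^\infty T^\tr T\,d\tau.
\end{equation}
We will compare $T$ with $T_1+T_2$, which is explicit.

For an integer $1\le m\le N$, divide $\{1,\dots,N\}$ into $M=\lfloor N/m\rfloor$ intervals with lengths in $[m,2m)$. Call their preimages under $r_a$ the \emph{$a$-blocks}. Let $\Pi_a$ be the orthogonal projection onto vectors constant on $a$-blocks, and let $P$ be the projection orthogonal to $\one=(1,\dots,1)$. The proof of the next lemma follows the discrepancy method for random graphs \cite{FKS,BL}.

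\begin{lemma}\label{lem:mix}
For every $A$ there is a $C$ such that, with probability at least $1-N^{-A-1}$, we have $\|\Pi_1P\Pi_2\|\le Cm^{-1/5}$ for all $m$.
\end{lemma}

\begin{proof}
Put $\delta=C_0m^{-1/4}$ with $C_0$ large. We may assume $\delta<1$. For a union $U$ of $1$-blocks and a union $V$ of $2$-blocks, let
\[
E(U,V)=\one_U\cdot P\one_V=|U\cap V|-\mu,\qquad\mu=|U||V|/N.
\]
Always $|E|\le\min(|U|,|V|)$. We first show that, with high probability, $|E|\le t:=\delta\sqrt{|U||V|}$ for all such pairs.

By symmetry take $0<|U|\le|V|$. Only the case $|U|\ge\delta^2|V|$ needs proof. Let $b=\lfloor|V|/m\rfloor\le M$, so that $t\ge\delta^2bm$ and $t/\mu\ge\delta M/(2b)$. For fixed sets of ranks, $|U\cap V|$ is hypergeometric with mean $\mu$. It therefore satisfies $\Pr(|E|\ge t)\le2e^{-\mu\varphi(t/\mu)}$, where $\varphi(y)=(1+y)\log(1+y)-y$ \cite[Theorems 2.1 and 2.10]{JLR}. Using $\varphi(y)\ge\frac y2\log(1+y)$ and concavity of the logarithm, we get
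\[
\Pr(|E|\ge t)\le2(1+M/b)^{-\delta^3mb/4}.
\]
Each of $U,V$ has at most $b$ blocks, so there are at most $(eM/b)^{2b}\le(1+M/b)^{4b}$ pairs with given $b$. Since $(1+M/b)^b\ge1+M$, the total failure probability is at most $4M(1+M)^{4-\delta^3m/4}$. Now $\delta^3m=C_0^3m^{1/4}$ and $m^{1/4}\log(1+M)\ge c\log N$. For large $C_0$ the failure probability is thus below $N^{-A-2}$, and we may sum over $m$.

Next let $f,f'\ge0$ be unit vectors in the ranges of $\Pi_1,\Pi_2$. Put $U_y=\{f>y\}$ and $V_z=\{f'>z\}$. Then
\[
f\cdot Pf'=\int_0^\infty\!\!\int_0^\infty E(U_y,V_z)\,dy\,dz,\qquad\int_0^\infty y|U_y|\,dy=\int_0^\infty z|V_z|\,dz=\tfrac12.
\]
The regions $z\le\delta y$ and $y\le\delta z$ contribute at most $\delta/2$ each, by the bound $|E|\le\min(|U_y|,|V_z|)$. In the remaining region we use $|E|\le\frac\delta2(|U_y|y/z+|V_z|z/y)$, which integrates to $\delta\log(1/\delta)$. Splitting general vectors into positive and negative parts gives $\|\Pi_1P\Pi_2\|\le2\delta(1+\log(1/\delta))\le Cm^{-1/5}$.
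\end{proof}

Let $\calE$ be the event that the conclusion of Lemma \ref{lem:mix} holds and that $\eta N\le r_a(x)\le(1-\eta)N$ for all $x\in I$ and $a=1,2$. The second condition fails with exponentially small probability, by the binomial tail bound for the four boundary strips of width $2\eta$. Hence $\Pr(\calE)\ge1-N^{-A}$.

\begin{lemma}\label{lem:one}
We have $\|(1-\Pi_a)S_a\|\le4m$. Moreover, let $2\le\tau\le N$ and put
\[
\nu=\frac{\tau-1}{\tau+1},\qquad\kappa_\tau(l)=\frac{\tau\nu^l-\delta_{l0}}{\tau^2-1}.
\]
Then on $\calE$, for $x,y\in I$,
\begin{equation}\label{eq:one}
(T_a^\tr T_a)_{xy}=\kappa_\tau(l_a(x,y))+O(1/N),\qquad\sum_z(T_a)_{zx}=1+O(\tau/N).
\end{equation}
\end{lemma}

\begin{proof}
Index vectors by the rank $r_a$. Consecutive entries of $S_aw$ differ by $w_r+w_{r+1}$. The oscillation of $S_aw$ on a block $B$ is therefore at most $2|B|^{1/2}\|\one_Bw\|$, which gives the first claim.

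Let $R_a$ be the antiperiodic shift, $R_a\mathbf e_r=\mathbf e_{r+1}$ for $r<N$ and $R_a\mathbf e_N=-\mathbf e_1$. Then $S_a=\sum_{l=1}^{N-1}R_a^l=(1+R_a)(1-R_a)^{-1}$, and so
\[
T_a=\sum_{l\ge0}t_lR_a^l,\qquad t_0=\frac1{\tau+1},\qquad t_l=\frac{2\tau\nu^l}{\tau^2-1}\quad(l\ge1).
\]
The $t_l$ form a probability distribution with mean $\tau/2$. They decrease for $l\ge1$, so $t_l\le1/l$.

With $t_l=0$ for $l<0$, we have $(T_a)_{rr'}=\sum_{i\ge0}(-1)^it_{r-r'+iN}$. For elements of $I$ we have $r-r'+N\ge2\eta N$, so the alternating sum over $i\ge1$ is $O(1/N)$. Symmetrising gives the first formula in \eqref{eq:one}. The column sum differs from $1$ by at most $2\sum_{l>\eta N}t_l\le\tau/(\eta N)$, by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:dec}
There is a constant $\tau_0\ge4$ such that the following holds on $\calE$. Let $n$ be a real vector supported in $I$, and put $Q(\tau)=\sum_a\|T_a(\tau)n\|^2$. For $\tau_0\le\tau\le N$,
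\[
\big|\|T(\tau)n\|-Q(\tau)^{1/2}\big|\le C\varrho,\qquad\varrho=\tau^{-1/10}Q(\tau)^{1/2}+\tau^{-1/2}Q(\sqrt\tau)^{1/2}+N^{-1/2}\|n\|_1.
\]
\end{lemma}

\begin{proof}
Take $m=\lfloor\sqrt\tau\rfloor$. Lemma \ref{lem:mix} gives, for all vectors $f,f'$,
\begin{equation}\label{eq:mix}
|f\cdot Pf'|\le C\tau^{-1/10}\|f\|\|f'\|+\|(1-\Pi_1)f\|\|f'\|+\|f\|\|(1-\Pi_2)f'\|.
\end{equation}
Let $y_a=T_a(\tau)n=(S_a+\sqrt\tau)(S_a+\tau)^{-1}T_a(\sqrt\tau)n$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:y}
\|(1-\Pi_a)y_a\|\le5\tau^{-1/2}Q(\sqrt\tau)^{1/2},\qquad\one\cdot y_a=\one\cdot n+O(\tau\|n\|_1/N).
\end{equation}
Writing $y_1\cdot y_2=y_1\cdot Py_2+(\one\cdot y_1)(\one\cdot y_2)/N$, we deduce that $|y_1\cdot y_2|\le C\varrho\,Q(\tau)^{1/2}$. Hence $\|y_1+y_2\|=Q(\tau)^{1/2}+O(\varrho)$. It remains to show that $\|Tn-y_1-y_2\|\le C\varrho$.

Let $b$ be a unit vector and $w=(\tau-S)^{-1}b$, so that $\tau^2\|w\|^2+\|Sw\|^2=1$. The identity $(S+\tau)(T_1+T_2)=S+S_1T_2+S_2T_1$ gives
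\begin{equation}\label{eq:dual}
b\cdot(Tn-y_1-y_2)=S_1w\cdot y_2+S_2w\cdot y_1.
\end{equation}
Put $f_a=PS_aw$. Then $\|f_1+f_2\|\le1$, and $\|(1-\Pi_a)f_a\|\le4\tau^{-1/2}$ by Lemma \ref{lem:one}. By \eqref{eq:mix}, the quantity $F=\|f_1\|^2+\|f_2\|^2$ satisfies
\[
F\le1+2|f_1\cdot f_2|\le1+C\tau^{-1/10}F+C\sqrt F.
\]
So $F\le C$ if $\tau_0$ is large. Equations \eqref{eq:mix} and \eqref{eq:y} now give $|f_1\cdot y_2|+|f_2\cdot y_1|\le C\varrho$.

The rest of \eqref{eq:dual} comes from the components of $S_aw$ along $\one$. By \eqref{eq:y} it equals
\[
\frac{(\one\cdot Sw)(\one\cdot n)}N+O\Big(\frac{\tau\|n\|_1}{N^2}\sum_a|\one\cdot S_aw|\Big).
\]
Here $|\one\cdot Sw|\le N^{1/2}$, and $|\one\cdot S_aw|\le N^{3/2}/\tau$ because $\|S_a\|\le N$. Both terms are therefore $O(N^{-1/2}\|n\|_1)$.
\end{proof}

The last lemma treats bounded $\tau$. The fact about words in random permutations which it uses is a simple case of their asymptotic freeness \cite{Nica}.

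\begin{lemma}\label{lem:loc}
For fixed $\tau>0$, we have $T(\tau)_{11}\to2/(\tau+2)$ in probability.
\end{lemma}

\begin{proof}
For $|\zeta|<1$ or $\zeta=1$, put $S_a(\zeta)=(1+\zeta R_a)(1-\zeta R_a)^{-1}$ and $G(\zeta)=(\tau+S_1(\zeta)+S_2(\zeta))^{-1}$. Each $S_a(\zeta)$ has non-negative Hermitian part, so $\|G(\zeta)\|\le1/\tau$. The Taylor coefficients of $G$ obey the same bound. The constant term is $1/(\tau+2)$. The coefficient of $\zeta^l$ is a linear combination, independent of $N$, of words of length $l$ in $R_1$ and $R_2$.

Up to signs, $R_1$ and $R_2$ are independent uniform $N$-cycles. Apply a word of length $l\ge1$ to the element $1$, revealing one step at a time. Until an element is revisited, each step is uniform on at least $N-l$ elements. The $(1,1)$ entry of the word is therefore non-zero with probability $O(l^2/N)$. It follows that $G(\zeta)_{11}\to1/(\tau+2)$ in probability for $|\zeta|<1$.

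The eigenvalues of $R_a$ are the $N$th roots of $-1$. Given $0<\delta<1$, we can thus choose $\zeta<1$, independently of $N$, so that $S_a(1)-S_a(\zeta)$ is a matrix of norm at most $\delta$ plus one of rank at most $\delta N+2$. By the resolvent identity, the bounded matrix $G(1)-G(\zeta)$ is a matrix of norm $O(\delta)$ plus one of rank $O(\delta N+1)$. Exchangeability gives
\[
\EE|G(1)_{11}-G(\zeta)_{11}|^2\le N^{-1}\EE\|G(1)-G(\zeta)\|^2_{HS}\le C(\delta+1/N).
\]
Let $N\to\infty$ and then $\delta\to0$, and use $T=1-\tau G(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vac}}

\emph{Part (i).} Apply Lemma \ref{lem:dec} to $n=\mathbf e_x\pm\mathbf e_y$. By \eqref{eq:one} we have $Q(\tau)\le C/\tau$ for $2\le\tau\le N$, so $\varrho\le C(\tau^{-3/5}+N^{-1/2})$. Squaring and polarising gives, for $\tau_0\le\tau\le N$,
\begin{equation}\label{eq:entry}
(T^\tr T)_{xy}=\sum_a\kappa_\tau(l_a(x,y))+O\big(\tau^{-11/10}+(N\tau)^{-1/2}\big).
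\end{equation}
The error has a bounded integral over this range. Since $\kappa_\tau(l)=\nu^l/\tau+O(\tau^{-2})$ and $1-2l/\tau\le\nu^l\le e^{-l/\tau}$, splitting the integral at $\tau=1+l$ gives
\[
\int_{\tau_0}^N\kappa_\tau(l)\,d\tau=\log\frac N{1+l}+O(1).
\]
The range $\tau<\tau_0$ contributes $O(1)$ to \eqref{eq:int}. So does $\tau>N$, because $\|T\mathbf e_x\|^2\le\|S\mathbf e_x\|^2/\tau^2\le4N/\tau^2$. This proves \eqref{eq:log}.

\emph{Moments.} We always have $|H_{xy}|\le N$, and $A$ is arbitrary, so the complement of $\calE$ is negligible in any given moment. Also $\Pr(l_a(1,2)=l)\le2/(N-1)$. By (i), both $H_{12}$ and $H_{11}-\frac1{2\pi}\log N$ are bounded in every $L^p$ on the events in question. It suffices to prove (ii) and (iii) in probability.

\emph{Part (ii).} We have $i\Delta/N=[i\Delta_c]$. Lemma \ref{lem:samp} with $F(t)=|t|/2$, together with exchangeability, gives $\EE|H_{12}-H_c(X_1,X_2)|^2\to0$.

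\emph{Part (iii).} Fix $\Lambda\ge\tau_0$ and split \eqref{eq:int} at $\Lambda$ and $N/\Lambda$. Note that $(T^\tr T)_{11}=T_{11}$. Using Lemma \ref{lem:loc} and bounded convergence on the first range, and \eqref{eq:entry} on the second, we get
\[
\int_0^{N/\Lambda}(T^\tr T)_{11}\,d\tau=2\log\frac N{2\Lambda}+O(\Lambda^{-1/10})+o(1)
\]
in probability. The third range contributes $N\sum_y|F(iS/N)_{1y}|^2$, where $F(t)=(t\arctan\Lambda t)^{1/2}$ is even and Lipschitz. By Lemma \ref{lem:samp}, exchangeability and the law of large numbers, this converges in probability to
\[
\int_D|F(4i\Delta_c)(X_1,p)|^2dp=b_\Lambda(X_1).
\]
Therefore
\[
4\pi H_{11}-2\log N=b_\Lambda(X_1)-2\log2\Lambda+O(\Lambda^{-1/10})+o(1),
\]
with a deterministic implied constant. The left side does not depend on $\Lambda$. Comparing two values of $\Lambda$ shows that $b_\Lambda-2\log2\Lambda$ is bounded and Cauchy in $L^\infty(K)$. Letting $\Lambda\to\infty$ proves (iii). \qed

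\section{Derivation of the sine-Gordon limits}\label{app:sg}

Put $\alpha=\beta^2/4\pi\in(0,1)$. We bound \eqref{eq:exact} by a Coulomb gas, whose energy we control through nearest-neighbour distances. This strategy comes from the Euclidean continuum theory \cite{GP,JSW}. Here it is applied to each null direction separately.

For a set of $k\ge1$ elements and a member $x$ of it, let $d_a(x)$ be the minimum of $L=N/k$ and the distances $l_a(x,y)$ to the other members. Define
\[
Y=\prod_x\prod_{a=1,2}\big(N/d_a(x)\big)^{\alpha/2},
\]
with $Y=1$ for the empty set.

\begin{lemma}\label{lem:stab}
For each $m_0$ there is a $C$ such that the following holds on $\calE$. If $n\in\mathbb Z^I$ has support of size $k$ and $|n_x|\le m_0$ for all $x$, then
\[
e^{-\beta^2n\cdot Hn/2}\le C^kN^{-\alpha k}\,Y(\operatorname{supp}n).
\]
\end{lemma}

\begin{proof}
The claim is equivalent to $4\pi\,n\cdot Hn\ge\sum_{x,a}\log d_a(x)-Ck$. It is trivial if $k=0$ or $L\le\tau_0$. Otherwise, Lemma \ref{lem:dec} gives $\|Tn\|^2\ge Q-C\varrho\,Q^{1/2}$ for $\tau_0\le\tau\le L$. By the arithmetic--geometric mean inequality,
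\[
\|Tn\|^2\ge\Big(1-C\tau^{-1/10}-\tfrac12\sqrt{\tau/L}\Big)Q(\tau)-C\tau^{-9/10}Q(\sqrt\tau)-C\sqrt{L/\tau}\,\frac{k^2}N.
\]
Integrate over $[\tau_0,L]$. The last term contributes $O(k)$. Since $Q\le2\|n\|^2\le Ck$, a change of variable bounds the integral of the middle term by $C\int_{\tau_0}^L\tau^{-1/10}Q\,d\tau+Ck$. Thus
\begin{equation}\label{eq:theta}
4\pi\,n\cdot Hn\ge\int_{\tau_0}^L\theta\,Q\,d\tau-Ck,\qquad\theta=\Big(1-C\tau^{-1/10}-\tfrac12\sqrt{\tau/L}\Big)_+.
\end{equation}
Taking the positive part costs only $O(k)$, because the bracket is negative only on a bounded range of $\tau$.

To bound $Q$ from below, write
\[
\nu^l=\sum_{\ell\ge1}\pi_\ell\,(1-l/\ell)_+,\qquad\pi_\ell=\ell(1-\nu)^2\nu^{\ell-1}.
\]
The $\pi_\ell$ form a probability distribution with mean $\tau$. Summing over all intervals $B$ of $\ell$ consecutive integers, we have
\[
\sum_{x,y}n_xn_y\Big(1-\frac{l_a(x,y)}\ell\Big)_+=\frac1\ell\sum_B\Big(\sum_{x:\,r_a(x)\in B}n_x\Big)^2\ge\#\{x:d_a(x)\ge\ell\},
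\]
since each charge counted on the right is alone in $\ell$ of the intervals. Markov's inequality and \eqref{eq:one} now give
\[
Q(\tau)\ge\frac1\tau\sum_{x,a}\Big(1-\frac\tau{d_a(x)}\Big)_+-\frac{Ck}{\tau^2}-\frac{Ck^2}N.
\]
The last two terms contribute $O(k)$ to \eqref{eq:theta}. For $\tau\le d\le L$ we have $\theta\,(1-\tau/d)\ge1-C\tau^{-1/10}-\frac32\sqrt{\tau/d}$. Each pair $(x,a)$ therefore contributes at least $\log d_a(x)-C$.
\end{proof}

\begin{lemma}\label{lem:Y}
For the set $\{1,\dots,k\}$ we have $\EE Y\le C^kk^{\alpha k}$, uniformly in $k\le N$.
\end{lemma}

\begin{proof}
The factors $a=1,2$ are independent, so consider one of them. The ranks form a uniform $k$-subset of $\{1,\dots,N\}$, specified by its first member and its gaps $\gamma_1,\dots,\gamma_{k-1}$. Each gap adjoins two members, so the factor is at most $k^{\alpha k/2}\prod_i\max(1,L/\gamma_i)^\alpha$. Since $\sum_i\gamma_i/L\le k$, the sum of the last product over all subsets is at most
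\[
Ne^k\Big(\sum_{\gamma\ge1}\max(1,L/\gamma)^\alpha e^{-\gamma/L}\Big)^{k-1}\le Ne^k(CL)^{k-1},
\]
where we used $\alpha<1$. Divide by $\binom Nk\ge L^k$ and use $N=kL$.
\end{proof}

These lemmas also control the continuum series. For unit charges at $1,\dots,k\in I$, Lemma \ref{lem:stab} and \eqref{eq:log} give $\exp(-\beta^2\sum_{i<l}q_iq_lH_{il})\le C^kY$ on $\calE$. By Theorem \ref{thm:vac}(ii) and Fatou's lemma,
\begin{equation}\label{eq:contbound}
\int_{K^k}\exp\Big(-\beta^2\sum_{i<l}q_iq_lH_c(p_i,p_l)\Big)\le C^kk^{\alpha k}.
\end{equation}
Passing to the limit in \eqref{eq:log} shows that $H_c$ has at most logarithmic singularities on $K^2$, so $H_cs$ is bounded on $K$. The other factors in $\Phi$ are thus at most $C^{k+1}$, locally uniformly in complex $\lambda$ and complex sources. Since $\alpha<1$, the series for $\calZ_c$ and $\calZ_*$ converge absolutely and are analytic.

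\begin{lemma}\label{lem:maj}
For $z>0$ and $f\in\mathbb R^N$, let
\[
\mathcal M(z,f)=\sum_{n\in\mathbb Z^I}(zN^{\alpha-1})^{\|n\|_1}e^{-(f+\beta n)\cdot H(f+\beta n)/2}.
\]
For each $z$, the quantity $\EE[\one_\calE\sup_f\mathcal M(z,f)]$ is bounded as $N\to\infty$.
\end{lemma}

\begin{proof}
Put $\varepsilon=zN^{\alpha-1}$ and $\omega(\theta)=\sum_m\varepsilon^{|m|}e^{im\theta}$. Let $\omega_0$ be the same sum restricted to $|m|\le m_0$, where $(m_0+1)(1-\alpha)>1$. For large $N$ both functions are positive, $\omega\le(1+C\varepsilon^{m_0+1})\omega_0$, and $N\varepsilon^{m_0+1}\to0$.

Now $\mathcal M$ is the mean of $e^{if\cdot\xi}\prod_{x\in I}\omega(\beta\xi_x)$ over a centred real Gaussian vector $\xi$ with covariance $H$. It is therefore at most twice the mean of $\prod_{x\in I}\omega_0(\beta\xi_x)$. That is,
\[
\mathcal M(z,f)\le2\sum_{n:\,|n_x|\le m_0}\varepsilon^{\|n\|_1}e^{-\beta^2n\cdot Hn/2}.
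\]
By Lemmas \ref{lem:stab} and \ref{lem:Y}, the expectation of the right side on $\calE$ is at most
\[
2\sum_k\binom Nk(2m_0\varepsilon)^kC^kN^{-\alpha k}k^{\alpha k}\le2\sum_k\frac{(Cz)^kk^{\alpha k}}{k!}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sg}]
We work on $\calE$, with $A=1$. Let $\mathcal A(n)$ be the summand of \eqref{eq:exact}, with
\[
\epsilon_x=\lambda g(X_x)N^{-1}e^{\beta^2H_{xx}/2}=O(N^{\alpha-1}).
\]
It vanishes unless $n$ is supported in $I$. When $\alpha\le\frac12$, we allow $j$ and $\bar j$ to be linear combinations of finitely many test functions with coefficients in a bounded complex polydisc, and we define $\calZ_N$ there by the series. When $\alpha>\frac12$ the sources are real.

\emph{Step 1: reduction to finitely many unit charges.} Put $f_0=\bar J-J$. By \eqref{eq:log}, the vectors $H\operatorname{Re}f_0$ and $H\operatorname{Im}f_0$ have bounded entries on $I$. Also $|\operatorname{Im}\sigma_x|\le C$ and $|\sigma_x|\le C(1+\|n\|_1)$.

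We use the standard bounds $|\calB_m(w)|\le|w/2|^{|m|}$ for real $w$, and $|\calB_m(w)|\le|w/2|^{|m|}e^{|w|^2/4}$ for complex $w$. Complex arguments occur only when $\alpha\le\frac12$, and then $\sum_x\epsilon_x^2\le C$. In all cases there is therefore a constant $z$ such that
\begin{equation}\label{eq:term}
|\mathcal A(n)|\le C(zN^{\alpha-1})^{\|n\|_1}e^{-(\operatorname{Re}f_0+\beta n)\cdot H(\operatorname{Re}f_0+\beta n)/2}.
\end{equation}
By Lemma \ref{lem:maj} with $2z$ in place of $z$, the terms with $\|n\|_1>k_0$ contribute at most $C2^{-k_0}$ in $L^1$.

For $\|n\|_1\le k_0$, removing $f_0$ from \eqref{eq:term} changes it by a bounded factor. If the support of $n$ has size $k$, Lemma \ref{lem:stab} then gives
\begin{equation}\label{eq:term2}
|\mathcal A(n)|\le C_{k_0}\,N^{-k}N^{-(1-\alpha)(\|n\|_1-k)}\,Y.
\end{equation}
By Lemma \ref{lem:Y}, those of these terms which have some $|n_x|\ge2$ contribute $O(N^{\alpha-1})$ in $L^1$.

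\emph{Step 2: the limit of one term.} Fix $k$ and signs $q_i$. Take $n=\sum_{i\le k}q_i\mathbf e_i$ and set $\Phi_N=N^k\one_\calE\mathcal A(n)$. By \eqref{eq:term2}, $|\Phi_N|\le CY$. Lemma \ref{lem:Y} with a slightly larger $\alpha$ shows that $\Phi_N$ is uniformly integrable. It therefore suffices to find its limit in probability.

Hoeffding's inequality and a union bound give $\max_x|\sigma_x-\sigma(X_x)|\to0$. The phase in \eqref{eq:exact} thus converges to the phase in $\Phi$. Since $\calB_{\pm1}(w)=\pm w/2+O(w^3)$,
\[
Ne^{-\beta^2H_{ii}/2}\,\calB_{q_i}(-2\epsilon_i\sin\beta\sigma_i)\to-\lambda q_ig(X_i)\sin\beta\sigma(X_i).
\]
The remaining Gaussian factors involve $f_0\cdot Hf_0$, $(Hf_0)_i$ and $H_{il}$ with $i\ne l$. They converge to those in $\Phi$, by Theorem \ref{thm:vac} and Lemma \ref{lem:avg}.

The only factor left is the product over uncharged elements,
\[
\Omega_N=\prod_{x>k}\calB_0(2\epsilon_x\sin\beta\sigma_x),\qquad\text{where }\log\calB_0(2w)=-w^2+O(w^4).
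\]
If $\alpha<\frac12$, then $\sum_x\epsilon_x^2\to0$ and $\Omega_N\to1$.

If $\alpha=\frac12$, then $N\epsilon_x^2=\lambda^2g(X_x)^2e^{2\pi H_{xx}-\log N}$. This is bounded on $\calE$, and it converges to $\lambda^2g(X_x)^2e^{2\pi h(X_x)}$ by Theorem \ref{thm:vac}(iii). Since $\sum_x\epsilon_x^4\to0$, Lemma \ref{lem:avg} gives $\Omega_N\to e^{-\Gamma}$.

If $\alpha>\frac12$, then \eqref{eq:log} gives
\[
0\le\Omega_N\le\exp\Big[-c\lambda^2N^{2\alpha-1}\Big(\int g^2\sin^2\beta\sigma+o(1)\Big)\Big].
\]
When $gs\not\equiv0$, the integral is positive for every configuration of charges. To see this, choose a small square on which $gs\ne0$ and which avoids the null lines through the charges. There $\sigma$ is continuous, and it is not constant because $\partial_u\partial_v\sigma=-s/4$. Hence $\Omega_N\to0$.

\emph{Step 3: summation.} In the three cases, $\Phi_N$ converges in $L^1$ to $\Phi$, $\Phi e^{-\Gamma}$ and $0$. Each $n$ with $k$ unit charges corresponds to $k!$ ordered tuples. Lemma \ref{lem:avg} and Step 1 therefore show that $\one_\calE\calZ_N$ converges in $L^1$ to $\calZ_c$, $\calZ_*$ and $0$, respectively. For real sources $|\calZ_N|\le1$ by unitarity, so $\calZ_N$ converges in every $L^p$.

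For $\alpha\le\frac12$, the $L^1$ convergence of $\one_\calE\calZ_N$ holds at every point of the polydisc, with a uniform bound by \eqref{eq:term} and Lemma \ref{lem:maj}. Cauchy's formula gives $L^1$ convergence on $\calE$ of all derivatives at zero source. Since $\Pr(\calE)\to1$, the correlators converge in probability.

Finally, the order $\lambda^2$ term of $\calZ_*-\calZ_c$ is $-\Gamma\Phi$ evaluated at $k=0$. It is non-zero when $gs\not\equiv0$, by the positivity argument in Step 2.
\end{proof}

\end{document}
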